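\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\AF}{\mathbf{AF}}
\newcommand{\FSU}{\mathbf{FSU}}
\newcommand{\FSD}{\mathbf{FSD}}

\title{Adaptive filtering with exact false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does AdaFilter control the false discovery rate (FDR) at its nominal level $\alpha$? This procedure searches $m$ features for those that are non-null in at least $r$ of $n$ studies. Its published finite-sample guarantee carries a factor of order $\log m$, which simulations suggest can be dropped. We show that, for independent $p$-values, the answer depends on $r$. If $r=n$, the FDR is at most $\alpha$ whenever the null $p$-values are uniform or uniformly conservative. If $r<n$, the FDR can exceed $\alpha$ for every small enough $\alpha$, even with uniform null $p$-values. We then construct a step-down procedure, based on the same filter, that controls the FDR at level $\alpha$ for all $r$, $n$, $m$ and all valid independent $p$-values. Under regularity conditions, it asymptotically makes all the discoveries of AdaFilter and a positive proportion more.
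\end{abstract}

\section{Introduction}\label{sec:intro}

In genomics and neuroimaging, the same $m$ features are often examined in $n$ separate studies, and one wants to know which signals replicate. Following \citet{BH2008}, this is done by testing for each feature the \emph{partial conjunction} null hypothesis that it is non-null in fewer than $r$ studies, with control of the false discovery rate (FDR). The case $r=n$ asks for a signal in every study; it includes replicability across two studies. Applying the procedure of \citet{BH1995} to combined $p$-values is valid but very conservative, because most null features are far from the least favorable configuration. We refer to \citet{BoH2023} for a review.

The AdaFilter procedure of \citet{WGSSO2022} removes much of this conservativeness. At each candidate threshold, it corrects only for the features that look non-null in at least $r-1$ studies. The same $p$-values thus serve for filtering and for testing, and the filter moves with the threshold. For independent $p$-values, \citet{WGSSO2022} proved that the FDR is at most $\alpha\sum_{j=1}^m 1/j$. They also proved control at level $\alpha$ as $m\to\infty$ under limiting assumptions, and reported simulations suggesting that the harmonic factor is not needed.

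Finite-sample control at level $\alpha$ has so far been obtained for other kinds of filters. \citet{BoH2018} treat two studies and screen each of them with the other. \citet{TL2025} extend this to any $r$ and $n$ by splitting the studies into groups. \citet{DHHR2026} filter at a threshold fixed in advance. For the AdaFilter filter itself, the recent improvements concern family-wise error rates \citep{Tran2025,Tran2026}, and \citet{Tran2025} asks for direct FDR procedures that combine this filter with adaptation to the proportion of nulls passing it. In the present paper, \emph{we decide whether AdaFilter controls the FDR at its nominal level in finite samples, and we show how its filter can always be used with exact control}.

Our starting point is the multi-weighting idea of \citet{RW2009}. These authors let the weights of a step-wise procedure change with the size of the rejection set, subject to one budget constraint for each size. To bound the FDR, they leave one hypothesis out, and then replace the resulting thresholds, which differ between hypotheses, by a single threshold at which the budget can be used. Their weights are deterministic and designed to maximize power in a single study. We observe that AdaFilter is a multi-weighted procedure with random weights, and we look for the single threshold in that setting.

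The procedures are described in Sections~\ref{sec:prel} and~\ref{sec:new}. Under independence, Section~\ref{sec:main} establishes the following:
\begin{itemize}
\item[(i)] for $r=n$, AdaFilter has FDR at most $\alpha$, for every $m$ and $\alpha$, if the null $p$-values are uniformly conservative;
\item[(ii)] for every $2\le r<n$ and every small enough $\alpha$, its FDR can exceed $1.002\,\alpha$, with uniform null $p$-values;
\item[(iii)] a new step-down procedure has FDR at most $\alpha$ for all $r,n,m$ and all valid $p$-values, and so does an adaptive step-up procedure when $r=n$;
\item[(iv)] in a regular asymptotic setting, the step-down procedure makes strictly more discoveries than AdaFilter run at level $\alpha$.
\end{itemize}
Section~\ref{sec:concl} lists what remains open. The proofs are in Section~\ref{sec:proofs}, with an ordered form of the procedures and two technical lemmas proved in the Appendix. Besides leaving one feature out, they use an exchange of two null $p$-values and an extension of the conditional validity lemma of \citet{WGSSO2022} to arbitrary intervals.

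\section{Preliminaries}\label{sec:prel}

\subsection{Model for the $p$-values}

Fix integers $m\ge1$ and $2\le r\le n$, a level $\alpha\in(0,1)$, and put $k:=n-r+1$. For each study $i\le n$ and feature $j\le m$, we observe a $p$-value $p_{ij}\in[0,1]$ for a base null hypothesis. Feature $j$ is \emph{null} if at least $k$ of its $n$ base hypotheses are true. We write $\cH_0$ for the set of null features. A procedure returns a set $\cR\subset\{1,\dots,m\}$ of rejected features, and
\[
\FDP(\cR):=\frac{|\cR\cap\cH_0|}{|\cR|\vee1},\qquad \FDR(\cR):=\E[\FDP(\cR)].
\]

For each $j\in\cH_0$, we choose once and for all a set $I_j$ of exactly $k$ studies in which the base hypothesis is true. The $p$-values $p_{ij}$ with $j\in\cH_0$ and $i\in I_j$ are called \emph{free}. All the others are called \emph{frozen}, since we shall condition on them. A null feature has $r-1$ frozen $p$-values.

\subsection{Assumptions and notation}

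We use the following assumptions.
\begin{itemize}
\item[(A1)] The free $p$-values are mutually independent and independent of the family of frozen $p$-values. Each of them is valid: $\P(p_{ij}\le t)\le t$ for all $t\in[0,1]$.
\item[(A2)] For each free $p$-value, $t\mapsto\P(p_{ij}\le t)/t$ is nondecreasing on $(0,1]$.
\end{itemize}
Assumption (A1) holds when all $nm$ $p$-values are independent and the null ones are valid, which is the finite-sample setting of \citet{WGSSO2022}. Assumption (A2) is the uniform conservativeness of \citet{ZSS2019}, also assumed by \citet{TL2025}. It holds for uniform $p$-values and, more generally, for any convex distribution function, as in one-sided Gaussian tests with a composite null. The null distributions may differ between features.

Let $p_{(1)j}\le\dots\le p_{(n)j}$ be the ordered $p$-values of feature $j$. Its \emph{filtering} and \emph{selection} values are
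\[
F_j:=k\,p_{(r-1)j}\ \le\ S_j:=k\,p_{(r)j}.
\]
For $\gamma\ge0$ we put
\[
M(\gamma):=|\{j: F_j<\gamma\}|,\qquad R(\gamma):=|\{j: S_j<\gamma\}|.
\]
A subscript $-j$ on a count means that feature $j$ is left out. Finally, $\psi(\gamma):=\gamma/(1-\gamma)$ denotes the odds of $\gamma\in[0,1)$.

\subsection{The AdaFilter procedure}

The AdaFilter BH procedure of \citet{WGSSO2022}, denoted here by $\AF$, rejects feature $j$ if $S_j<\tau$, where
\begin{equation}\label{eq:AF}
\tau:=\sup\big\{\gamma\in[0,\alpha] : \gamma M(\gamma)\le\alpha\,(R(\gamma)\vee1)\big\}.
\end{equation}
Since $M$ and $R$ are left-continuous step functions, this supremum is attained. The same holds for all thresholds of this form below. The rationale for \eqref{eq:AF} is the conditional validity property proved by the same authors: for $j\in\cH_0$,
\begin{equation}\label{eq:cv}
\P(S_j<\gamma)\le\gamma\,\P(F_j<\gamma).
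\end{equation}
For a fixed $\gamma$, the quantity $\gamma M(\gamma)$ is therefore a conservative estimate of the number of false discoveries.

\section{New approach}\label{sec:new}

\subsection{Filters as weight functions}\label{sec:weights}

In \citet{RW2009}, each rejection proportion $u$ has its own weights $W_j(u)$, which sum to $m$, and hypothesis $j$ is compared with $\Delta_j(u)=\alpha uW_j(u)$. The step-up procedure takes the largest $u$ at which a proportion at least $u$ of the hypotheses is rejected. To recognize $\AF$, take $\gamma$ with $M(\gamma)\ge1$ and set
\[
u=\frac{\gamma M(\gamma)}{\alpha m},\qquad W_j=\frac{m\,\ind{F_j<\gamma}}{M(\gamma)}.
\]
These weights sum to $m$, the thresholds $\alpha uW_j=\gamma\ind{F_j<\gamma}$ increase with $\gamma$, and the inequality $\gamma M(\gamma)\le\alpha R(\gamma)$ says that $R(\gamma)/m\ge u$.

\citet{RW2009} showed that an uncorrected multi-weighted step-up procedure can exceed its level. For deterministic weights and uniform null $p$-values, they gave two corrections. The step-up correction pays for the probability that a null $p$-value lies above all its thresholds, in which case leaving it out has no effect. The step-down correction replaces $\Delta_j$ by $\Delta_j/(1+\Delta_j)$, so that the budget bears on the odds of the thresholds. \citet{DDR2018} developed both corrections for discrete tests with known null distributions.

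These results do not apply to $\AF$, because the weight of a feature is a function of its own $p$-values. They do suggest which procedures to consider.

\subsection{Filtered step-wise procedures}

For the step-up procedure, we charge the budget only to the features that pass the filter and have a large selection value.

\begin{definition}
Fix $\lambda\in(0,1)$ and let $M^\lambda(\gamma):=|\{j:F_j<\gamma,\ S_j\ge\lambda\}|$. The \emph{filtered step-up procedure} $\FSU_\lambda$ rejects feature $j$ if $S_j<\tau^\lambda$, where
\[
\tau^\lambda:=\sup\big\{\gamma\in[0,\lambda]:\gamma\,(M^\lambda(\gamma)+1)\le\alpha(1-\lambda)R(\gamma)\big\}.
\]
\end{definition}

For the step-down procedure, we put the budget on the odds, and we charge it only to the features that have entered the filter and are not yet rejected.

\begin{definition}\label{def:FSD}
Let $D(\gamma):=|\{j:F_j\le\gamma\le S_j\}|$. Call $\gamma\in[0,1)$ \emph{admissible} if
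\begin{equation}\label{eq:adm}
\psi(\gamma)\,D(\gamma)\le\alpha\,(R(\gamma)+1),
\end{equation}
and let $\cI$ be the interval of those $\gamma\in[0,1)$ such that every point of $[0,\gamma]$ is admissible. The \emph{filtered step-down procedure} $\FSD$ rejects feature $j$ if $S_j\in\cI$.
\end{definition}

The procedures $\AF$ and $\FSD$ are easily compared once the selection values are sorted.

\begin{proposition}\label{prop:ordered}
Let $S_{(1)}\le\dots\le S_{(m)}$ be the ordered selection values and $M_\ell:=|\{j:F_j\le S_{(\ell)}\}|$. With $\max\emptyset=0$, the procedures $\AF$ and $\FSD$ reject the features with the $\hat\ell$, respectively $\tilde\ell$, smallest selection values, where
\[
\hat\ell=\max\Big\{\ell: S_{(\ell)}<\frac{\alpha\ell}{M_\ell}\Big\},\qquad
\tilde\ell=\max\Big\{\ell: S_{(h)}\le\frac{\alpha h}{M_h+1-(1-\alpha)h}\ \text{ for all }h\le\ell\Big\}.
\]
\end{proposition}

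The proof is in Appendix~\ref{app:impl}. The critical values of $\FSD$ are at least those of $\AF$ at every rank $\ell\ge1/(1-\alpha)$, hence from rank $2$ on if $\alpha\le1/2$.

If all $F_j$ are replaced by $0$, then $\FSU_\lambda$ becomes the procedure of \citet{STS2004}, and $\FSD$ becomes that of \citet{GBS2009}. Removing rejected features from the filter count was used by \citet{Tran2026} to improve family-wise error control in the manner of Holm's procedure.

\section{Main results}\label{sec:main}

We first study the FDR of $\AF$, then that of the new procedures, and finally we compare $\FSD$ with $\AF$ for large $m$.

\subsection{Finite-sample FDR of AdaFilter}

\begin{theorem}\label{th:conj}
Assume $r=n$, (A1) and (A2). Then $\FDR(\AF)\le\alpha$ for every $m\ge1$ and every $\alpha\in(0,1)$.
\end{theorem}

The proof is given in Section~\ref{sec:pconj}. The bound is attained: if all features are null, the frozen $p$-values are $0$ and the free ones are uniform, then $\AF$ is the Benjamini--Hochberg procedure under the global null.

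No correction is needed here, in contrast with general weight functions. The reason is that all features in the filter share one threshold. Exchanging two null $p$-values then shows that the leave-one-out thresholds have the same distribution on the range where they matter. This symmetry is lost when $r<n$, and so is the conclusion.

\begin{theorem}\label{th:fail}
Let $2\le r<n$. There is $\alpha_0>0$ with the following property. For every $\alpha\in(0,\alpha_0)$, there are an integer $m$ and a model in which all $nm$ $p$-values are independent, every $p$-value of a true base hypothesis is uniform, and
\[
\FDR(\AF)\ge1.002\,\alpha.
\]
\end{theorem}

The proof is given in Section~\ref{sec:pfail}. The model satisfies (A1) and (A2). Under these assumptions, therefore, \emph{AdaFilter controls the FDR at every nominal level and for every $m$ if and only if $r=n$}. The excess is small, but it is proportional to $\alpha$. Dividing the level by $1+O(\alpha)$, as in the step-up correction of \citet{RW2009}, cannot remove it.

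In the construction, the threshold essentially takes one of three nearby values. The two upper ones already spend almost a fraction $1-1/w$ of the level, where $w$ is a large integer. When exactly $w$ null features have a small free $p$-value, both upper values can be missed. These $w$ features then make up the whole filter at the lowest value, and any of them is rejected if it has a \emph{second} small free $p$-value. This is possible only if $k\ge2$. It adds a term of order $\alpha/\sqrt w$ to the FDR, which outweighs $\alpha/w$. As in the lower bound of \citet{BS2025} for compound $p$-values, we shape the rejection boundary with deterministic non-null $p$-values.

\subsection{Finite-sample FDR control of the new procedures}

\begin{theorem}\label{th:new}
Assume (A1) only. For every $m\ge1$ and every $\alpha\in(0,1)$:
\begin{itemize}
\item if $r=n$, then $\FDR(\FSU_\lambda)\le\alpha$ for every $\lambda\in(0,1)$;
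\item for all $2\le r\le n$, we have $\FDR(\FSD)\le\alpha$.
\end{itemize}
\end{theorem}

The two parts are proved in Sections~\ref{sec:psu} and~\ref{sec:psd}. Since (A2) is not assumed, discrete and heterogeneous null $p$-values are covered. The step-down proof also applies, unchanged, when $n$ and $r$ depend on the feature, as happens with missing data.

Both procedures adapt to the number of null features in the filter, since they do not charge the features with small selection values. They thus provide FDR procedures of the kind asked for by \citet{Tran2025}, with a finite-sample guarantee.

\subsection{Asymptotic comparison}

A step-down procedure stops at its first failure, so larger critical values do not by themselves give more discoveries. We now show that, in a regular setting, they do.

Let the pairs $(F_j,S_j)$, $j\ge1$, be i.i.d., as in a mixture model where the status of each feature is drawn at random. Suppose that the marginal distribution functions $G_F$ and $G_S$ are continuous and that $G_S$ is strictly increasing on $[0,\alpha]$. Put
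\[
Q(\gamma):=\gamma\,G_F(\gamma)/G_S(\gamma),\qquad 0<\gamma\le\alpha,
\]
which is the limit of the ratio $\gamma M(\gamma)/R(\gamma)$ monitored by $\AF$.

\begin{theorem}\label{th:asymp}
Assume that $Q(0^+)=0$ and that, for some $\gamma_*\in(0,\alpha)$, we have $Q\le\alpha$ on $(0,\gamma_*]$ and $Q>\alpha$ on $(\gamma_*,\alpha]$. Then there is $\eta>0$ such that
\[
\P\big(\AF\subset\FSD\ \text{ and }\ |\FSD|\ge|\AF|+\eta m\big)\longrightarrow1\qquad\text{as }m\to\infty,
\]
both procedures being run at level $\alpha$.
\end{theorem}

The proof is given in Section~\ref{sec:pasymp}. The second assumption says that $Q$ crosses $\alpha$ only once. The first holds, for instance, in the following case. The studies are independent given the status of a feature, and non-null features have positive probability. All non-null $p$-values share a distribution function $G$ with $G(t)\ge t$ and $G(t)/t\to\infty$ as $t\to0$, as in one-sided Gaussian tests. Indeed, we then have $G_F(\gamma)\le\binom n{r-1}G(\gamma/k)^{r-1}$, while $G_S(\gamma)$ is at least a constant times $G(\gamma/k)^r$.

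\section{Conclusion and discussion}\label{sec:concl}

Under independence and uniform conservativeness, AdaFilter can be used without any adjustment when a signal is required in every study. For a weaker requirement, it does not control the FDR in general. The filtered step-down procedure does so in all cases, at the same computational cost.

Several questions are left open. First, Theorem~\ref{th:fail} concerns small levels and uses point masses as alternatives. We do not know whether $\AF$ can exceed a conventional level such as $0.05$ when $r<n$, and the theorem does not contradict the published simulations.

Second, we do not know whether (A2) can be dropped from Theorem~\ref{th:conj}. The procedures of Theorem~\ref{th:new} do not need it.

Third, the comparison of Theorem~\ref{th:asymp} is asymptotic. On a given data set, $\FSD$ may stop early and reject fewer features than $\AF$, and we have not studied this numerically. Finally, our FDR bounds all rely on the independence of the free $p$-values.

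\section{Proofs}\label{sec:proofs}

\subsection{Notation and lemmas}\label{sec:lemmas}

In Sections~\ref{sec:pconj}, \ref{sec:psu} and~\ref{sec:psd}, we condition on the frozen $p$-values and treat them as constants. By (A1), the features are then independent, and the free $p$-values keep their distributions.

We repeatedly use the following observation. If two subsets of $[0,1]$ contain $0$ and have the same points to the right of $x\ge0$, then their suprema $s$ and $s'$ satisfy
\begin{equation}\label{eq:obs}
s\vee x=s'\vee x.
\end{equation}

Define the leave-one-out thresholds
\begin{align*}
\tau_j&:=\sup\big\{\gamma\in[0,\alpha]:\gamma\,(M_{-j}(\gamma)+1)\le\alpha\,(R_{-j}(\gamma)+1)\big\},\\
\tau^\lambda_j&:=\sup\big\{\gamma\in[0,\lambda]:\gamma\,(M^\lambda_{-j}(\gamma)+1)\le\alpha(1-\lambda)(R_{-j}(\gamma)+1)\big\}.
\end{align*}
They do not depend on the $p$-values of feature $j$. The first lemma is the usual leave-one-out property of step-up procedures; compare Lemma~8.1 of \citet{RW2009}.

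\begin{lemma}\label{lem:loo}
We have $S_j<\tau$ if and only if $S_j<\tau_j$, and in this case $R(\tau)=R_{-j}(\tau_j)+1$. The same holds with $\tau^\lambda$ and $\tau_j^\lambda$ in place of $\tau$ and $\tau_j$.
\end{lemma}

The second lemma extends \eqref{eq:cv}, which corresponds to $J=[0,\gamma)$, to all intervals. It is the only property of the pairs $(F_j,S_j)$, besides independence and $F_j\le S_j$, that the step-down proof uses.

\begin{lemma}\label{lem:int}
Assume (A1). Let $j\in\cH_0$ and let $J\subset[0,1)$ be a nonempty interval with $t:=\sup J<1$. Conditionally on the frozen $p$-values,
\[
\P(F_j\in J,\ S_j\in J)\le\psi(t)\,\P(F_j\in J,\ S_j\notin J).
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. We also use the inequality of \citet{Dan1945}: if $U_1,\dots,U_N$ are i.i.d.\ uniform on $[0,1]$, with $N\ge1$, and $\kappa>0$, then
\begin{equation}\label{eq:daniels}
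\P\big(\exists\,t\in(0,1]:\ |\{i:U_i\le t\}|\ge\kappa Nt\big)\le1/\kappa.
\end{equation}

\subsection{Proof of Theorem~\ref{th:conj}}\label{sec:pconj}

We may assume $\cH_0\neq\emptyset$. Here $k=1$, so each $j\in\cH_0$ has a single free $p$-value. Let $G_j$ be its distribution function. By (A2), $G_j(t)/t$ is nondecreasing and right-continuous on $(0,1]$, and it equals $1$ at $t=1$. It is therefore the distribution function of a variable $\xi_j\in[0,1]$. If $U_j$ is uniform and independent of $\xi_j$, then $U_j\vee\xi_j$ has distribution function $G_j$. We may thus assume that the free $p$-values are $U_j\vee\xi_j$, with all the $U_j$ and $\xi_j$ independent.

Condition on the $\xi_j$ as well, and let $a_j$ be the maximum of $\xi_j$ and the $n-1$ frozen $p$-values of feature $j$. Then
\begin{equation}\label{eq:struct}
S_j=U_j\vee a_j,\qquad F_j\le a_j,
\end{equation}
because the second largest of $n$ numbers is at most the maximum of any $n-1$ of them. Put
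\[
A(\gamma):=|\{i\in\cH_0:a_i<\gamma\}|,\qquad f_j(\gamma):=\frac{\ind{a_j<\gamma}}{A(\gamma)\vee1}.
\]
These functions are deterministic, and $\sum_{j\in\cH_0}f_j(\gamma)\le1$ for every $\gamma$.

By Lemma~\ref{lem:loo}, the independence of $U_j$ from the other features, and the inequality defining $\tau_j$,
\begin{align*}
\FDR(\AF)&=\sum_{j\in\cH_0}\E\bigg[\frac{\ind{S_j<\tau_j}}{R_{-j}(\tau_j)+1}\bigg]
=\sum_{j\in\cH_0}\E\bigg[\frac{\tau_j\,\ind{a_j<\tau_j}}{R_{-j}(\tau_j)+1}\bigg]\\
&\le\alpha\sum_{j\in\cH_0}\E\bigg[\frac{\ind{a_j<\tau_j}}{M_{-j}(\tau_j)+1}\bigg]
\le\alpha\sum_{j\in\cH_0}\E[f_j(\tau_j)].
\end{align*}
The last step uses $M_{-j}+1\ge A$, which follows from \eqref{eq:struct}.

It remains to replace the $\tau_j$ by one threshold. Let $o\in\cH_0$ minimize $a_j$, and let $j\in\cH_0\setminus\{o\}$. Write $M'$ and $R'$ for the counts with both $j$ and $o$ left out. For $\gamma>a_j$, we also have $\gamma>a_o$. By \eqref{eq:struct}, the inequalities defining $\tau_j$ and $\tau_o$ then read, respectively,
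\begin{align*}
\gamma\,(M'(\gamma)+2)&\le\alpha\,\big(R'(\gamma)+\ind{U_o<\gamma}+1\big),\\
\gamma\,(M'(\gamma)+2)&\le\alpha\,\big(R'(\gamma)+\ind{U_j<\gamma}+1\big).
\end{align*}
By \eqref{eq:obs}, $\tau_j\vee a_j$ and $\tau_o\vee a_j$ are the same function evaluated at $(M',R',U_o)$ and at $(M',R',U_j)$. Since $U_o$ and $U_j$ are uniform and independent of $(M',R')$, these two variables have the same distribution. Moreover, $f_j(\gamma)=f_j(\gamma\vee a_j)$ for all $\gamma$. Hence $\E[f_j(\tau_j)]=\E[f_j(\tau_o)]$, which is also trivially true for $j=o$. We conclude that
\[
\FDR(\AF)\le\alpha\,\E\Big[\sum_{j\in\cH_0}f_j(\tau_o)\Big]\le\alpha.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{th:fail}}\label{sec:pfail}

Now $k\ge2$, so that $\theta:=(k-1)/(2k)\ge1/4$. Fix integers $w\ge2$ and $v\ge1$, and let $\Pi$ be a Poisson variable with mean $w$. We build a model for each small $\alpha$ such that
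\begin{equation}\label{eq:liminf}
\liminf_{\alpha\to0}\frac{\FDR(\AF)}{\alpha}\ \ge\ \Big(1-\frac1w\Big)\frac{v}{v+1}+\theta\,\P(\Pi=w).
\end{equation}
Stirling's formula gives $\P(\Pi=w)\ge e^{-1/(12w)}/\sqrt{2\pi w}$. For $w=400$ and $v=9999$, the right-hand side of \eqref{eq:liminf} is thus at least $0.9974+0.01994/4>1.0023$, which proves the theorem.

\paragraph{The model.} Put
\[
s:=\Big\lceil\frac{w^2}{\alpha(w-1)}\Big\rceil,\qquad m:=w(s+w),\qquad c:=\frac{\alpha}{w},\qquad b:=c+\frac{\alpha}{2m},
\]
and note that $cm=\alpha(s+w)$. Take $\alpha$ small enough that $s\ge v$, which also gives $m-s\ge v(w-1)$. We describe the model through the scaled values $X_{ij}:=kp_{ij}$.
\begin{itemize}
\item There are $s$ non-null features, all of whose base hypotheses are false. For $v$ of them, all the $X_{ij}$ equal $c$. For the others, all the $X_{ij}$ equal $b$.
\item There are $m-s$ null features. Each has $k$ true base hypotheses, with independent uniform $p$-values. Of its other $r-1$ scaled values, $r-2$ equal $0$ and one equals $a_j$. We take $a_j=c$ for $v(w-1)$ \emph{early} null features, and $a_j=b$ for the remaining, \emph{late}, null features.
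\end{itemize}
For a null feature, let $Z_j(\gamma)$ be the number of its free scaled values that are smaller than $\gamma$. For $\gamma>0$,
\begin{equation}\label{eq:Z}
F_j<\gamma\iff Z_j(\gamma)+\ind{a_j<\gamma}\ge1,\qquad
S_j<\gamma\iff Z_j(\gamma)+\ind{a_j<\gamma}\ge2.
\end{equation}
Say that $j$ is \emph{hit} if $Z_j(c)\ge1$. Let $Y_e$ and $Y_l$ be the numbers of early and late null features that are hit, and let $Y:=Y_e+Y_l$. Let $Y_2$ be the number of late null features with $Z_j(c)\ge2$.

\paragraph{The values above $c$.} Let $C(\gamma)$ be the total number of free scaled values in $[c,\gamma)$, and consider the event
\[
\cG:=\big\{C(\gamma)<(\gamma-c)\,m/\alpha\ \text{ for all }\gamma\in(c,k]\big\}.
\]
Given which free scaled values are smaller than $c$, the others are i.i.d.\ uniform on $[c,k]$, and there are $N\le km$ of them. With $t=(\gamma-c)/(k-c)$ and $\kappa=(k-c)/(k\alpha)\ge1/(2\alpha)$, we have $(\gamma-c)m/\alpha\ge\kappa Nt$. By \eqref{eq:daniels}, and trivially if $N=0$,
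\begin{equation}\label{eq:G}
\P(\cG\mid Y_e,Y_l,Y_2)\ge1-2\alpha.
\end{equation}

Suppose that $\cG$ holds and $Y\le w$. For $\gamma\in(b,\alpha]$, we have $M(\gamma)=m$ and $1\le R(\gamma)\le s+Y+C(\gamma)$. Hence
\[
\alpha\,(R(\gamma)\vee1)<\alpha(s+w)+(\gamma-c)m=\gamma M(\gamma),
\]
and so $\tau\le b$. Moreover $C(b)<1/2$, so no free scaled value lies in $[c,b)$. By \eqref{eq:Z},
\begin{equation}\label{eq:mid}
M(\gamma)=wv+Y_l,\qquad R(\gamma)=v+Y_e+Y_2\qquad\text{for all }\gamma\in(c,b].
\end{equation}

\paragraph{Three disjoint events.}
First, let $\Omega_1:=\{Y\ge w+1\}$. The point $\gamma=c+\alpha/m$ lies in $(b,\alpha]$, and on $\Omega_1$ it satisfies
\[
\gamma M(\gamma)=\alpha(s+w+1)\le\alpha(s+Y)\le\alpha R(\gamma).
\]
Thus $\tau>b$, all the hit features are rejected, and $\FDP\ge Y/(s+Y)$.

Second, let $\Omega_2:=\{Y_e=1,\ Y_l\le w-1\}$. On $\Omega_2\cap\cG$, for $\gamma\in(c,b]$, \eqref{eq:mid} gives $R(\gamma)\ge v+1$ and $cM(\gamma)<cw(v+1)=\alpha(v+1)$. The inequality in \eqref{eq:AF} therefore holds for $\gamma$ slightly larger than $c$, and $\tau\in(c,b]$. Exactly $v$ non-null features and at least one null feature are rejected, so $\FDP\ge1/(v+1)$.

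Third, let $\Omega_3:=\{Y_e=0,\ Y_l=w,\ Y_2=1\}$. On $\Omega_3\cap\cG$, for $\gamma\in(c,b]$, \eqref{eq:mid} gives
\[
\gamma M(\gamma)=\gamma w(v+1)>\alpha(v+1)=\alpha R(\gamma),
\]
so $\tau\le c$. By \eqref{eq:Z}, $M(c)=w$ and $R(c)=1$. Since $cw=\alpha$, we get $\tau=c$. The only rejected feature is null, and $\FDP=1$.

Together with \eqref{eq:G}, these three cases give
\begin{equation}\label{eq:three}
\FDR(\AF)\ge\E\Big[\frac{Y}{s+Y}\ind{Y\ge w+1}\Big]+(1-2\alpha)\Big(\frac{\P(\Omega_2)}{v+1}+\P(\Omega_3)\Big).
\end{equation}

\paragraph{The limit.} Let $\alpha\to0$ with $k$, $w$ and $v$ fixed, so that $\alpha s\to w^2/(w-1)$. For a null feature,
\[
\P(Z_j(c)\ge1)\sim c,\qquad\P(Z_j(c)\ge2)\sim\binom k2\Big(\frac ck\Big)^2=\theta c^2.
\]
Since $(m-s)c=((w-1)s+w^2)\,\alpha/w\to w$, both $Y$ and $Y_l$ converge in distribution to $\Pi$. By Fatou's lemma,
\[
\liminf\frac1\alpha\,\E\Big[\frac{Y}{s+Y}\ind{Y\ge w+1}\Big]\ge\frac{w-1}{w^2}\,\E\big[\Pi\,\ind{\Pi\ge w+1}\big]=\Big(1-\frac1w\Big)\P(\Pi\ge w).
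\]
Next, $Y_e$ is independent of $(Y_l,Y_2)$, and $\P(Y_e=1)\sim v(w-1)c$. Therefore
\[
\frac{\P(\Omega_2)}{\alpha(v+1)}\longrightarrow\Big(1-\frac1w\Big)\frac v{v+1}\,\P(\Pi\le w-1).
\]
Finally, $\P(Y_e=0)\to1$ and $\P(Y_2=1\mid Y_l=w)\sim w\theta c=\theta\alpha$, so that $\P(\Omega_3)/\alpha\to\theta\,\P(\Pi=w)$. Substituting these three limits in \eqref{eq:three} gives \eqref{eq:liminf}.\qed

\subsection{Proof of Theorem~\ref{th:new}: step-up part}\label{sec:psu}

For $j\in\cH_0$, let $U_j$ now denote the free $p$-value itself, and let $a_j$ be the largest frozen $p$-value of feature $j$. Then \eqref{eq:struct} holds again. By Lemma~\ref{lem:loo}, the validity of $U_j$, and the inequality defining $\tau_j^\lambda$,
\[
\FDR(\FSU_\lambda)\le\sum_{j\in\cH_0}\E\bigg[\frac{\tau_j^\lambda\,\ind{a_j<\tau_j^\lambda}}{R_{-j}(\tau_j^\lambda)+1}\bigg]
\le\alpha\sum_{j\in\cH_0}\E\bigg[\frac{(1-\lambda)\,\ind{a_j<\tau_j^\lambda}}{M^\lambda_{-j}(\tau_j^\lambda)+1}\bigg].
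\]
As in the step-up proof of \citet{RW2009}, we convert the factor $1-\lambda$ into an event. Since $1-\lambda\le\P(U_j\ge\lambda)$ and $U_j$ is independent of the other features,
\begin{equation}\label{eq:su}
\FDR(\FSU_\lambda)\le\alpha\sum_{j\in\cH_0}\E\bigg[\frac{\ind{U_j\ge\lambda,\ a_j<\tau_j^\lambda}}{M^\lambda_{-j}(\tau_j^\lambda)+1}\bigg].
\end{equation}
Consider the threshold
\[
\sigma:=\sup\big\{\gamma\in[0,\lambda]:\gamma M^\lambda(\gamma)\le\alpha(1-\lambda)(R(\gamma)+1)\big\},
\]
which does not depend on $j$. If $U_j\ge\lambda$, then for all $\gamma\in(a_j,\lambda]$ we have $M^\lambda(\gamma)=M^\lambda_{-j}(\gamma)+1$ and $R(\gamma)=R_{-j}(\gamma)$. If moreover $a_j<\tau^\lambda_j$, then $\sigma=\tau_j^\lambda$ by \eqref{eq:obs}. The ratio in \eqref{eq:su} is thus at most $\ind{F_j<\sigma,\,S_j\ge\lambda}/(M^\lambda(\sigma)\vee1)$. The sum of these quantities over $j$ is at most $1$.\qed

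\subsection{Proof of Theorem~\ref{th:new}: step-down part}\label{sec:psd}

Write $\cR$ for the set rejected by $\FSD$ and $\hat t:=\sup\cI$. Fix $j\in\cH_0$ and condition on all the other features. Let $\cI_{-j}$ be the interval of Definition~\ref{def:FSD} computed from $D_{-j}$ and $R_{-j}$, and put
\[
K:=\big\{\gamma\in\cI_{-j}:\ \psi(\gamma)(D_{-j}(\gamma)+1)\le\alpha\,(R_{-j}(\gamma)+1)\big\}.
\]
Since $D_{-j}$ and $R_{-j}$ are step functions and $\psi$ is increasing, $K$ has finitely many connected components. Each is an interval $J$, and $\sup J<1$ because $\psi\le\alpha m$ on $K$. For a component $J$, let
\[
J^{\downarrow}:=\bigcup_{\gamma\in J}[0,\gamma],\qquad\rho_J:=|\{i\ne j:S_i\in J^\downarrow\}|.
\]
None of these objects depends on feature $j$. For $\gamma\le S_j$, we have $D(\gamma)=D_{-j}(\gamma)+\ind{F_j\le\gamma}$ and $R(\gamma)=R_{-j}(\gamma)$. We deduce three facts.

\smallskip
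\noindent(a) \emph{If $\gamma\in\cI$ and $F_j\le\gamma\le S_j$, then $[F_j,\gamma]\subset K$.}
Indeed, admissibility on $[0,\gamma]$ gives $[0,\gamma]\subset\cI_{-j}$. On $[F_j,\gamma]$, it is exactly the inequality defining $K$.

\smallskip
\noindent(b) \emph{If $F_j$ lies in a component $J$, then $J^\downarrow\subset\cI$.}
A point $\gamma<F_j$ belongs to $\cI_{-j}$, and feature $j$ counts in neither $D(\gamma)$ nor $R(\gamma)$, so $\gamma$ is admissible. A point $\gamma\in J$ is admissible because $D\le D_{-j}+1$ and $R\ge R_{-j}$. These two cases cover $J^\downarrow$.

\smallskip
\noindent(c) \emph{If $F_j\in J$ and $S_j\notin J$, then $\cI=J^\downarrow$.}
Here $S_j$ lies to the right of $J$. Suppose that some $\gamma\in\cI$ also lies to the right of $J$. By (a) applied to $\gamma\wedge S_j$, the interval $[F_j,\gamma\wedge S_j]$ is contained in $K$, hence in the component $J$. This is a contradiction, so $\cI\subset J^\downarrow$, and (b) gives equality.

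\smallskip
If $j$ is rejected, then by (a) with $\gamma=S_j$, both $F_j$ and $S_j$ lie in one component $J$. By (b), $|\cR|\ge\rho_J+1$. Using Lemma~\ref{lem:int} on each component, we obtain, conditionally on the other features,
\[
\E\bigg[\frac{\ind{j\in\cR}}{|\cR|\vee1}\bigg]\le\sum_J\frac{\P(F_j\in J,\ S_j\in J)}{\rho_J+1}\le\sum_J\frac{\psi(\sup J)\,\P(F_j\in J,\ S_j\notin J)}{\rho_J+1}.
\]
The events in the last sum are disjoint. On the event indexed by $J$, (c) shows that $\hat t=\sup J$, $|\cR|=\rho_J$, $F_j\in\cI$ and $S_j\notin\cI$. We remove the conditioning and sum over $j\in\cH_0$. With $B:=|\{j:F_j\in\cI,\ S_j\notin\cI\}|$, this yields
\begin{equation}\label{eq:sd}
\FDR(\FSD)\le\E\bigg[\frac{\psi(\hat t\,)\,B}{|\cR|+1}\bigg],
\end{equation}
where the ratio is taken to be $0$ if $B=0$.

Suppose $B\ge1$, and let $\gamma\in\cI$ be at least as large as the $B$ filtering values concerned. Then $D(\gamma)\ge B$ and $R(\gamma)\le|\cR|$, so \eqref{eq:adm} gives $\psi(\gamma)B\le\alpha(|\cR|+1)$. Taking the supremum over such $\gamma$ shows that $\hat t<1$ and that the ratio in \eqref{eq:sd} is at most $\alpha$.\qed

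\subsection{Proof of Theorem~\ref{th:asymp}}\label{sec:pasymp}

For $\gamma\in(0,\gamma_*]$,
\[
\psi(\gamma)\big(G_F(\gamma)-G_S(\gamma)\big)=\frac{Q(\gamma)-\gamma}{1-\gamma}\,G_S(\gamma)\le\frac{\alpha-\gamma}{1-\gamma}\,G_S(\gamma)<\alpha\,G_S(\gamma).
\]
By continuity, the strict inequality between the two outer terms extends to $(0,\gamma_*+2\delta]$, for some $\delta>0$ with $\gamma_*+2\delta\le\alpha$. On the other hand, $\gamma G_F(\gamma)>\alpha G_S(\gamma)$ on $[\gamma_*+\delta,\alpha]$.

By the Glivenko--Cantelli theorem, $M/m$, $R/m$ and $D/m$ converge uniformly to $G_F$, $G_S$ and $G_F-G_S$. Hence, for every fixed $\varepsilon\in(0,\gamma_*)$, with probability tending to $1$,
\begin{equation}\label{eq:bulk}
\tau\le\gamma_*+\delta\quad\text{and every }\gamma\in[\varepsilon,\gamma_*+2\delta]\text{ is admissible}.
\end{equation}

We now treat the interval $[0,\varepsilon]$. Fix $\kappa\ge2$. By \eqref{eq:daniels}, with probability at least $1-1/\kappa$,
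\[
D(\gamma)\le|\{j:F_j\le\gamma\}|\le\kappa m\,G_F(\gamma)\qquad\text{for all }\gamma\in(0,\alpha].
\]
A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, by Chernoff's bound. Hence $\P(G_S(S_{(\ell)})>\kappa\ell/m)\le e^{-\kappa\ell/8}$ for each $\ell\le m$. If $R(\gamma)=\ell-1<m$, then $\gamma\le S_{(\ell)}$. Consequently, with probability at least $1-\sum_{\ell\ge1}e^{-\kappa\ell/8}$,
\[
m\,G_S(\gamma)\le\kappa\,(R(\gamma)+1)\qquad\text{for all }\gamma,
\]
the case $R(\gamma)=m$ being trivial. On the intersection of these two events,
\[
\psi(\gamma)D(\gamma)\le\frac{\kappa^2Q(\gamma)}{1-\gamma}\,(R(\gamma)+1)\qquad\text{for all }\gamma\in(0,\alpha].
\]
Since $Q(0^+)=0$, we can choose $\varepsilon$, depending on $\kappa$ but not on $m$, so that the right-hand side is at most $\alpha(R(\gamma)+1)$ on $(0,\varepsilon]$. The point $0$ is always admissible.

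Combining this with \eqref{eq:bulk}, and letting first $m$ and then $\kappa$ tend to infinity, we find that $\tau\le\gamma_*+\delta$ and $[0,\gamma_*+2\delta]\subset\cI$ with probability tending to $1$. On this event, $\AF\subset\FSD$, and $\FSD$ also rejects every feature with $S_j\in[\gamma_*+\delta,\gamma_*+2\delta]$. By the law of large numbers, the theorem holds for any positive $\eta<G_S(\gamma_*+2\delta)-G_S(\gamma_*+\delta)$.\qed

\appendix

\section{Ordered form of the procedures}\label{app:impl}

Proposition~\ref{prop:ordered} shows that, once the $F_j$ and the $S_j$ are sorted, $\AF$ and $\FSD$ are computed in one pass. In its proof we use that $M_\ell\ge\ell$.

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:ordered}.}
Suppose $S_{(\ell)}<\alpha\ell/M_\ell$, so that $S_{(\ell)}<\alpha$. For $\gamma$ slightly larger than $S_{(\ell)}$, we have $M(\gamma)=M_\ell$ and $R(\gamma)\ge\ell$, and the inequality in \eqref{eq:AF} holds. Hence $R(\tau)\ge\hat\ell$. Conversely, if $R(\tau)=\ell\ge1$, then $S_{(\ell)}M_\ell<\tau M(\tau)\le\alpha\ell$, so $\hat\ell\ge R(\tau)$.

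For $\FSD$, the inequality at rank $h$ in the definition of $\tilde\ell$ is equivalent to
\begin{equation}\label{eq:rank}
S_{(h)}<1\quad\text{and}\quad\psi(S_{(h)})\,(M_h-h+1)\le\alpha h.
\end{equation}
Let $h$ be the first rank in a block of equal selection values. Then $R(S_{(h)})=h-1$ and $D(S_{(h)})=M_h-h+1$, so \eqref{eq:rank} says that $S_{(h)}$ is admissible. If it holds at rank $h$, it holds at the other ranks of the block. It also implies that every $\gamma\in(S_{(h-1)},S_{(h)}]$, or every $\gamma\in[0,S_{(1)}]$ if $h=1$, is admissible, because there $R(\gamma)=h-1$ and $D(\gamma)\le M_h-h+1$. Thus $S_{(\ell)}\in\cI$ if and only if \eqref{eq:rank} holds for all $h\le\ell$.\qed

\section{Proofs of the technical lemmas}\label{app:lemmas}

\textbf{Proof of Lemma~\ref{lem:loo}.}
For $\gamma>S_j$, we have $M(\gamma)=M_{-j}(\gamma)+1$ and $R(\gamma)\vee1=R_{-j}(\gamma)+1$. The sets defining $\tau$ and $\tau_j$ therefore have the same points to the right of $S_j$, and $\tau\vee S_j=\tau_j\vee S_j$ by \eqref{eq:obs}. This gives both claims for $\tau$. For $\gamma\in(S_j,\lambda]$, we have $M^\lambda(\gamma)=M^\lambda_{-j}(\gamma)$ and $R(\gamma)=R_{-j}(\gamma)+1$, so the same argument applies to $\tau^\lambda$.\qed

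\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:int}.}
Let $V:=\bigcup_{\gamma\in J}[0,\gamma]$ and $L:=V\setminus J$. Put $X_i:=kp_{ij}$ and $N(E):=|\{i:X_i\in E\}|$. Then $F_j\in J$ if and only if $N(L)\le r-2$ and $N(V)\ge r-1$. In that case, $S_j\in J$ if and only if $N(V)\ge r$. For $0\le\ell\le k$, set
\[
E_\ell:=\{N(L)\le r-2,\ N(V)=r-1+\ell\}.
\]
We have to prove that $\sum_{\ell=1}^k\P(E_\ell)\le\psi(t)\,\P(E_0)$.

For $T\subset I_j$, let $N_{-T}$ be the count with the studies of $T$ left out, and let
\[
E'_T:=\{N_{-T}(L)\le r-2,\ N_{-T}(V)=r-1\}.
\]
This event is independent of $(X_i)_{i\in T}$. By validity, $\P(X_i\in V)\le x:=t/k$ for each $i\in I_j$.

If $E'_T$ holds and $X_i\notin V$ for all $i\in T$, then $E_0$ holds. Hence
\[
(1-x)^{|T|}\,\P(E'_T)\le\P(E_0).
\]
On $E_\ell$, at least $\ell$ free values lie in $V$, because only $r-1$ values are frozen. So there is a set $T\subset I_j$ of size $\ell$ such that $X_i\in V$ for all $i\in T$, and $E'_T$ holds for this set. A union bound gives
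\[
\P(E_\ell)\le\sum_{T\subset I_j,\,|T|=\ell}x^\ell\,\P(E'_T)\le\binom k\ell\Big(\frac x{1-x}\Big)^\ell\,\P(E_0).
\]
Summing over $\ell\ge1$ and using $(1-x)^k\ge1-t$, we obtain
\[
\sum_{\ell=1}^k\P(E_\ell)\le\big((1-x)^{-k}-1\big)\P(E_0)\le\psi(t)\,\P(E_0).\tag*{\qed}
\]

\end{document}
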